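\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\T}{\mathcal T}
\newcommand{\SG}{\mathcal S}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Supersonic flows past a wedge with large total variation]
{Well-posedness for steady supersonic Euler flows past a wedge whose slope has large total variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Steady supersonic Euler flow past a wedge with a strong attached shock is known to be well-posed when the slope of the wedge has small total variation. In this paper we allow this variation to be arbitrarily large. If the perturbations have amplitude $\e$, the variation of the slope may be as large as a small multiple of $\e^{-2}$, under two logarithmic conditions on how it is distributed. We prove global existence, $L^1$ stability, and uniqueness among all entropy solutions that are close to the background flow and have locally small variation. The order $\e^{-2}$ is sharp. We also show that some condition on the distribution is necessary: there are smooth wedges whose slopes have arbitrarily small $q$-variation, for any $q>2$, along which the pressure changes by an amount of order one.
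\end{abstract}
\maketitle

\section{Introduction}

Consider a strictly hyperbolic system of conservation laws in one space dimension, with genuinely nonlinear or linearly degenerate fields. For data of small total variation, existence is due to Glimm \cite{G}. For $L^1$ stability see Bressan-Liu-Yang \cite{BLY} and Bressan \cite{B}, and Lewicka-Trivisa \cite{LT} in the presence of large shocks. Bressan-De Lellis \cite{BD} proved uniqueness in this class without auxiliary regularity conditions. Less is known when only the amplitude is small. Glimm-Lax \cite{GL} removed the bound on the variation for two genuinely nonlinear equations. For the Cauchy problem of full gas dynamics, Temple-Young \cite{TY} obtained existence on any given finite time interval for data of large variation and sufficiently small amplitude.

This paper concerns the two-dimensional steady Euler equations
\begin{equation}\label{euler}
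\left\{\begin{aligned}
&(\rho u)_x+(\rho v)_y=0, &\quad&(\rho u^2+p)_x+(\rho uv)_y=0,\\
&(\rho uv)_x+(\rho v^2+p)_y=0, &&(\rho uB)_x+(\rho vB)_y=0,
\end{aligned}\right.
\end{equation}
for $U=(u,v,p,\rho)$. Here $B=\frac12(u^2+v^2)+\frac{\gamma p}{(\gamma-1)\rho}$ and $\gamma>1$. The entropy is $S=\log(p\rho^{-\gamma})$, and $M$ denotes the Mach number.

A straight wedge whose angle is less than the sonic angle carries an attached shock with supersonic flow behind it (Courant-Friedrichs \cite{CF}). Chen-Zhang-Zhu \cite{CZZ} proved that this flow persists when the slope of the wedge has small total variation. Chen-Li \cite{CL} allowed small $BV$ perturbations of the incoming flow as well, and proved $L^1$ stability and uniqueness among viscosity solutions. The theory has since been extended to hypersonic similarity \cite{CKXZ} and to inverse problems \cite{CPZ}. Smooth wedges with large curvature have been treated for hypersonic incoming flow; see Hu-Qu \cite{HQ} and the references therein. To our knowledge, at a fixed Mach number all the global results on entropy solutions of \eqref{euler} past a wedge require the slope to have small variation. Thus a wedge with $N$ corners of angle $\e$ is covered only if $N\e$ is small. We show that the correct quantity is $N\e^3$.

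To be precise, fix a uniform supersonic stream and an angle $\omega_*$ less than its sonic angle. Let $\omega\in(0,\omega_*]$ be the wedge angle. We take the $x$-axis along the unperturbed wedge, with the gas above it. The stream is then a state $U_-$ with flow angle $-\omega$, and the state $U_+$ behind the attached shock is horizontal and supersonic. In $\{x>0,\ y>g(x)\}$, where $g(0)=0$, we solve \eqref{euler} with

{\it Cauchy Condition:}
\begin{equation}\label{IC}
U|_{x=0}=\overline U(y);
\end{equation}

{\it Boundary Condition:}
\begin{equation}\label{BC}
v=g'(x)\,u\qquad\text{on } y=g(x).
\end{equation}
We assume that, for some $\e>0$, $0<a<b$, and integer $N\ge1$:
\begin{enumerate}
\item[(H1)] $\|g'\|_\infty+\|\overline U-U_-\|_\infty+\TV(\overline U)\le\e$;
\item[(H2)] the variation of $g'$ is at most $\delta$ on $(0,a]$, on $[b,\infty)$, and on each of the $N$ equal closed subintervals of $[a,b]$;
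\item[(H3)] $\e^2\,\TV(g')+\e\log(N+2)\le\delta$;
\item[(H4)] $\omega^2\log(b/a)\le c_0$.
\end{enumerate}
Here $c_0>0$ is independent of $\omega$, and $\delta=\delta(\omega)>0$. The setting of \cite{CL} is the case $N=1$. For a large wedge angle, (H4) allows the rough part $[a,b]$ to be a fixed fraction of its distance from the vertex, independently of $\e$ and $N$. For a slender wedge, $b/a$ may be as large as $e^{c_0/\omega^2}$.

Under (H1)--(H4) we prove global existence (Theorem \ref{exist}), and uniqueness and $L^1$ stability (Theorem \ref{stab}). No viscosity-solution condition is needed for uniqueness. The power $\e^2$ in (H3) is optimal (Theorem \ref{sharp}). One would like smallness of $\e+\e^2\TV(g')$ alone to suffice, or even smallness of the $3$-variation of $g'$. Both statements are false (Theorem \ref{focus}).

The main difficulty is that the usual Glimm functional is large. We use instead that sound waves leaving the wedge produce entropy only at third order, and that they decay before reaching the leading shock. The decay argument follows the idea of Glimm-Lax \cite{GL}, and the counting of waves along paths is inspired by Temple-Young \cite{TY}. To obtain the decay for the approximate solutions themselves, we modify the front tracking algorithm. Interaction errors are stored in stationary fronts, as in \cite{ABCD}. At regular intervals they are released and all rarefaction fronts are subdivided.

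Section 2 contains the properties of the nonlinear waves and the small-variation theory that we quote. The algorithm is given in Section 3. Existence is proved in Section 4, and stability and uniqueness in Section 5. Section 6 contains the two counterexamples.

\section{Euler Equations and Nonlinear Waves}

In Sections 2--5, the constants $C$ and $c$ depend only on $\gamma$, the stream, and $\omega_*$. The constants $C_\omega$ may also depend on $\omega$.

\begin{definition}
An entropy solution is a bounded weak solution of \eqref{euler}--\eqref{BC}, continuous in $x$ with values in $L^1_{loc}$, such that $(\rho uS)_x+(\rho vS)_y\ge0$.
\end{definition}

\subsection{Lagrangian coordinates}
Let $\theta=\arctan(v/u)$, $\vartheta=\arctan g'$, and $Z=(S,B)$. Set $t=x$ and $dz=\rho u\,dy-\rho v\,dx$, with $z=0$ on the wedge. For bounded solutions with $\rho u\ge c$, the problem is equivalent (Wagner \cite{W}) to
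\begin{equation}\label{lag}
\Big(\frac1{\rho u}\Big)_t-(\tan\theta)_z=0,\quad
\Big(u+\frac p{\rho u}\Big)_t-(p\tan\theta)_z=0,\quad v_t+p_z=0,\quad B_t=0
\end{equation}
in $z>0$, with $S_t\ge0$ and $\theta|_{z=0}=\vartheta(t)$. Near $U_+$ there are two genuinely nonlinear \emph{acoustic} families, with speeds $\mu_-<0<\mu_+$. The contact discontinuities are stationary and have $[\theta]=[p]=0$. Here $[\cdot]$ is the upper value minus the lower value.

We rescale $z$ so that $\mu_\pm(U_+)=\pm1$. The background shock then has speed in $[2\sigma_*,1)$, where $\sigma_*>0$ is independent of $\omega$. Define
\[
\nu(p,Z)=\int_{p_+}^p\frac{\sqrt{M^2-1}}{\gamma p'M^2}\,dp',\qquad
r=\frac{\nu+\theta}2,\qquad s=\frac{\nu-\theta}2,
\]
where $M=M(p',Z)$. The pair $(s,Z)$ is constant across a $+$ rarefaction, and $(r,Z)$ is constant across a $-$ rarefaction.

\subsection{Estimates on wave interactions and reflections}
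The \emph{strength} of an acoustic wave is $\alpha=[\theta]$. It is positive for rarefactions and negative for shocks. Put $\alpha_-=\max(-\alpha,0)$. Shock and rarefaction curves have second-order contact, and \eqref{euler} is invariant under rotations. Hence the state above a $\pm$ wave is obtained from the state below it by
\begin{equation}\label{wave}
\Phi_\pm(\alpha):(\theta,\nu,Z)\mapsto(\theta+\alpha,\ \nu\pm\alpha,\ Z)+\alpha_-^3f_\pm(\alpha,\nu,Z),
\end{equation}
where $f_\pm$ is smooth and has no $\theta$-component. The \emph{size} of a jump with $[\theta]=0$ is $|[\nu]|+|[Z]|$.

\begin{lemma}[Weak waves]\label{weak}
Near $U_+$ the following hold.
\begin{enumerate}
\item[(i)] $\Phi_-(\beta)\Phi_+(\alpha)U-\Phi_+(\alpha)\Phi_-(\beta)U=O(|\alpha\beta|(\alpha^2+\beta^2))$.
\item[(ii)] $\Phi_\pm(\beta)\Phi_\pm(\alpha)U-\Phi_\pm(\alpha+\beta)U=O(|\alpha\beta|(|\alpha|+|\beta|))$.
\item[(iii)] If $\Phi_\pm(\alpha)$, or its inverse, is applied to both sides of a jump of size $m$, then $([\nu],[Z])$ changes by $O(|\alpha|^3m)$ and $[p]$ changes by $O(|\alpha|m)$.
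\item[(iv)] A jump with $[\theta]=0$ is resolved into two acoustic waves of strength $O(|[p]|)$ and a contact. In this process $[Z]$ changes by $O(|[p]|^3)$. Every contact satisfies $|[\nu]|\le C|p-p_+||[Z]|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{wave}, $\Phi_\pm(\alpha)$ is a translation plus a term that is $O(|\alpha|^3)$ in $C^1$ as a function of the state. This gives (i) and (iii). For (ii), use also that $\alpha_-^3f_\pm$ vanishes at $\alpha=0$ and has second $\alpha$-derivative $O(|\alpha|)$. Part (iv) follows from the implicit function theorem and $\nu(p_+,Z)\equiv0$.
\end{proof}

\begin{lemma}[The leading shock]\label{strong}
There is $k<1$, independent of $\omega$, with the following properties in neighborhoods of $U_\pm$ that depend on $\omega$.
\begin{enumerate}
\item[(i)] The states behind a leading shock with upstream state $U^-$ are given by $s=F(r,U^-)$, $Z=G(r,U^-)$, where $|F_r|\le k$ and $|F_r|+|G_r|\le C\omega^2$.
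\item[(ii)] A $+$ wave $\alpha$ that reaches the shock produces a $-$ wave $\beta$ and a contact of size $m$, with $|\beta|\le k|\alpha|$ and $|\beta|+m\le C\omega^2|\alpha|$.
\item[(iii)] A jump of $U^-$ produces such waves with $|\beta|+m\le C_\omega|[U^-]|$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the supersonic part of the shock polar, $p$ increases with the deflection and the derivative is finite and nonzero \cite{CF}. Since $\nu_Z=0$ at $U_+$, we have $\kappa:=d\nu/d\theta\in(0,\infty)$ there, and $F_r=(\kappa-1)/(\kappa+1)$. Second-order contact at $U_-$ gives $\kappa=1+O(\omega^2)$ and $G_r=O(\omega^2)$. Compactness gives a uniform $k$. The implicit function theorem yields $\beta=(F_r+o(1))\alpha$ and $[Z]=(-G_r+o(1))\alpha$, and also (iii). Compare \cite{CZZ}.
\end{proof}

\subsection{Solutions of small variation}
Let $U^{y_0}$ equal $U_+$ for $y<y_0$ and $U_-$ for $y>y_0$. For a function $w$ on an interval $J$, set
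\[
\|w\|_J=\inf_{-\infty\le y_0\le\infty}\Big(\sup_J|w-U^{y_0}|+\TV(w-U^{y_0};J)\Big).
\]
For $J=(y_1,y_2)$ on the line $x=x_0$, put $J(\tau)=(y_1+\hat\lambda\tau,\,y_2-\hat\lambda\tau)$. If $y_1=g(x_0)$, the lower endpoint is replaced by $g(x_0+\tau)$.

\begin{proposition}[Chen-Li \cite{CL}]\label{small}
There are $\delta_*,\hat\lambda,C>0$ such that, if
\[
\|w\|_{(g(x_0),\infty)}+\|g'\|_\infty+\TV(g';(x_0,\infty))\le10\delta_*,
\]
then there is an entropy solution $\SG_{x_0,x}w$ with data $w$ at $x=x_0$. The operators $\SG$ act on an invariant domain containing these data, and $\SG_{x_1,x}\SG_{x_0,x_1}=\SG_{x_0,x}$. Moreover:
\begin{enumerate}
\item[(S1)] $\|\SG_{x_0,x_0+\tau}w-\SG_{x_0,x_0+\tau}\tilde w\|_{L^1(J(\tau))}\le C\|w-\tilde w\|_{L^1(J)}$.
\item[(S2)] At each point of $x=x_0$, the rescalings of the solution converge in $L^1_{loc}$ to the solution of the Riemann problem, or of the lateral Riemann problem at the wedge.
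\item[(S3)] If $J$ and its translates $J(\tau)$ avoid the wedge, and $J$ does not contain the leading shock, then $\TV(\SG_{x_0,x_0+\tau}w;J(\tau))\le C\,\TV(w;J)$.
\end{enumerate}
\end{proposition}

This is the small-variation theory of \cite[Sections 3--7]{CL}, localized in the usual way by finite speed of propagation \cite[Chapter 9]{B}. The constants can be taken uniform in $\omega\in(0,\omega_*]$ by compactness. Indeed, neighboring backgrounds are small perturbations of each other. Near $\omega=0$ the leading shock is a weak wave, and one uses the same theory about a constant horizontal state. We fix $\delta_*$ small.

\begin{definition}
An entropy solution is \emph{regular} if for each $X$ there is $h'>0$ such that $\|U(x,\cdot)\|_J\le\delta_*$ for all $x\le X$ and all intervals $J\subset(g(x),\infty)$ of length at most $h'$.
\end{definition}

A regular solution may have large total variation.

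\section{A Modified Wave Front Tracking Method}

Assume (H1)--(H4). Put $L=b-a$, $h=L/N$, and $A=K_0\e$, where $K_0=K_0(\omega)$ is chosen in Section 4. Fix a large integer $n\ge1/(A^2\delta)$ and a step $\Delta\le\min(h/8,\sigma_*a/4)$. The multiples of $\Delta$ are the \emph{grid times}.

\subsection{The algorithm}
Replace $\vartheta$ by $0$ on $[0,\Delta)$, and by $\vartheta(i\Delta+)$ on $[i\Delta,(i+1)\Delta)$ for $i\ge1$. The new function has variation at most $C\delta$ on $(0,a]$, on $[b,\infty)$, and on every interval of length $h$.

Ahead of the leading shock we use standard front tracking approximations \cite{B,CL} for the Cauchy problem. Their data are piecewise constant approximations of $\overline U$, equal to $U_-$ for $z<\Delta$. The leading shock is transversal to all their fronts. Therefore the upstream state along it stays within $C_\omega\e$ of $U_-$ and has total variation at most $C_\omega\e$.

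Behind the shock we start from the background solution. There are acoustic fronts, and stationary fronts with $[\theta]=0$. Shocks move with the Rankine-Hugoniot speed. Rarefaction fronts move with the mean of the characteristic speeds on their two sides. The rules are as follows.
\begin{enumerate}
\item[(a)] Acoustic fronts of opposite families cross with unchanged strengths. Fronts $\alpha,\beta$ of one family merge into the front $\alpha+\beta$. In both cases the remaining jump is left as a new stationary front.
\item[(b)] An acoustic front crosses a stationary front with unchanged strength.
\item[(c)] A $-$ front reaching $z=0$ is reflected as a $+$ front of the same strength.
\item[(d)] When a $+$ front or an upstream front meets the leading shock, the Riemann problem is solved exactly. The $-$ wave is kept as one front.
\item[(e)] At a grid time, the corner of the wedge emits a $+$ wave, and the Riemann problem at each stationary front is solved exactly. We say that the resulting acoustic waves are \emph{released}. Then every rarefaction front is divided into a fan of $n$ fronts of equal strength.
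\end{enumerate}
We perturb the speeds slightly, by at most $|\alpha|/n$ for a front $\alpha$, so that collisions are binary and avoid the grid times. Adjacent rarefaction fronts of one family diverge, so they never meet.

Between grid times the number of acoustic fronts grows only when one of the finitely many upstream fronts meets the shock. Each passage between the wedge and the shock takes a time that is bounded below. So there are finitely many events in each step, as long as the states remain near $U_\pm$.

\subsection{Weighted paths}
Order simultaneous events arbitrarily, and stop the algorithm just after some event. For each acoustic family, the absolute strengths define a nonnegative function on the edges of a finite directed graph without cycles. Subtract repeatedly the largest possible constant along a path from a node with excess outflow to a node with excess inflow. This writes the function as a finite sum of \emph{weighted paths}.

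Paths start only at releases, on the wedge ($+$ paths), or on the leading shock ($-$ paths). They end at cancellations, at the two boundaries, or at the stopping time. The weight starting or ending at a node equals the excess there. We use the following notation:
\begin{itemize}
\item $\T(D)$ is the weight of the paths meeting a set $D$, and $\T$ is the weight of all paths;
\item $H$ and $W$ are the weights of the paths that start and end, respectively, on the leading shock;
\item $z_j$ is the position of the $j$th stationary front, and $m_j$ is its size at birth;
\item $Q=\sum m_j$, and $Q_0$ is the part of this sum due to rule (a);
\item $X_j(I)$ is the strength crossing $z=z_j$ during the time interval $I$.
\end{itemize}
Our induction hypothesis is that the states behind the shock lie in a fixed small neighborhood of $U_+$ and
\begin{equation}\label{ind}
|r|+|s|\le A,\qquad \eta:=\delta+A+A^2\T+Q+H\le\eta_0,
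\end{equation}
where the small constant $\eta_0$ is independent of $\omega$. All strengths are then $O(A)$, and $\T/n\le\delta$.

On a line $z=\mathrm{const}$, $Z$ starts from the value $G(r,U^-)$ and changes by $O(A^2|\alpha|)$ across a front $\alpha$. Each path crosses the line at most once. Thus, if $K_0$ is large,
\begin{equation}\label{sup}
|U-U_+|\le C(A+A^2\T)\le C\eta .
\end{equation}
Hence the acoustic speeds are $\pm1+O(\eta)$, and their absolute values lie in $[\frac12,2]$. For small $\delta$, the speed of the leading shock lies in $[\sigma_*,1)$.

\begin{lemma}\label{stat}
The size of the $j$th stationary front never exceeds $Cm_j$. During a step $I$,
\[
|[p]|\le Cm_jX_j(I),\qquad |[\nu]|\le CAm_j\big(1+AX_j(I)\big),
\]
except that $Cm_j$ must be added to both bounds in the first step of a front born by rule {\rm(a)}. The strength released at the end of $I$ obeys the same bound as $|[p]|$.
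\end{lemma}

\begin{proof}
Let $\bar m$ be the largest size of the front. By Lemma \ref{weak}(iii), a crossing changes $([\nu],[Z])$ by $O(A^2|\alpha|\bar m)$ and $[p]$ by $O(|\alpha|\bar m)$. By Lemma \ref{weak}(iv), a release changes $[Z]$ by $O(A^2|[p]|)$, and it leaves $[p]=0$ and $|[\nu]|\le CA\bar m$. A front born on the leading shock starts with these last two properties. Since the total strength crossing $z_j$ is at most $\T$, summation gives $\bar m\le Cm_j+C(A+A^2\T)\bar m$. Hence $\bar m\le Cm_j$, and the other bounds follow.
\end{proof}

\section{Uniform Estimates and Existence of Entropy Solutions}

Lemmas \ref{local}--\ref{amp} are proved under \eqref{ind}. For $\tau\in\mathbb R$ and $R\ge h$, define the cones and boxes
\[
K(\tau)=\{|t-\tau|\le4(z+h)\},\qquad
\mathcal B(\tau,R)=\{|t-\tau|\le R,\ R\le z+h\le2R\}.
\]
A $+$ path cannot leave a cone, and a $-$ path cannot enter one. We introduce three suprema:
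\begin{itemize}
\item $P$, of the weight of the $+$ paths meeting a box;
\item $Y$, of the weight of the $-$ paths meeting a cone;
\item $\Pi$, of the strength released in a cone.
\end{itemize}
Let $V_+(t;J)$ be the strength of the $+$ fronts in $J$ at time $t$, and let $V(t)$ be the strength of all acoustic fronts. The line $t=\tau$ lies in $K(\tau)$, so its $-$ fronts have total strength at most $Y$.

\subsection{Decay of the waves leaving the wedge}

\begin{lemma}\label{local}
We have $P\le C$, $Y+\Pi\le C\eta$, and $V_+(t;[0,h])\le C\eta$. For any interval $J\subset[z_1,\infty)$ with $z_1\ge h$,
\begin{equation}\label{decay}
V_+(t;J)\le C\big(|J|/z_1+\eta\big).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} A release in $K(\tau)$ at height $z_j$ is caused by crossings with $|t-\tau|\le5(z_j+h)$. This segment is covered by five boxes, and also by two cones. A $-$ path that meets a cone starts in it. By Lemma \ref{stat},
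\begin{equation}\label{PiY}
\Pi\le CQ(1+P+Y),\qquad Y\le H+\Pi .
\end{equation}

\emph{Step 2.} We claim that
\begin{equation}\label{decay0}
V_+(t;J)\le C\big(|J|/z_1+\Pi+Y+\eta\big).
\end{equation}
We may assume that $z_1$ is behind the shock, so that $t\ge z_1$. Choose a grid time $t'$ with $z_1/8\le t-t'\le z_1/4$. Traced back to $t'$, the $+$ fronts in $J$ stay in $z\ge z_1/2$, and hence in $K(t)$.

Each $+$ rarefaction front in $J$ has a unique line of rarefaction ancestors, along which the strength does not increase in time. Those descending from releases after $t'$ have total strength at most $\Pi$. Each of the others descends from one of the fans formed at $t'$. Let $a_i$ be the strength of the $i$th fan, and let $b_i$ be the strength of its descendants in $J$. Let $z_i^-\le z_i^+$ be the lines of ancestors of the lowest and the highest of these descendants.

The strips between $z_i^-$ and $z_i^+$ are disjoint, and each reduces to a point at $t'$. At every time the closed $i$th strip contains rarefaction fronts of total strength at least $b_i$. If its two edges coincide, then $b_i\le a_i/n$. Otherwise we sum the jumps of $\mu_+$ across the strip and use genuine nonlinearity. In either case
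\[
\frac{d}{dt}(z_i^+-z_i^-)\ge c\,b_i-Ca_i/n-Ce_i,
\]
where $e_i$ is the total strength or size of the $+$ shocks, $-$ fronts, and stationary fronts inside the strip.

A $+$ shock cannot cross an edge, because the edge survives as a rarefaction front. So the $+$ shocks inside the strips come from releases in $K(t)$. Therefore $\sum e_i\le\Pi+Y+CQ$. Also $\sum a_i/n\le\T/n\le\delta$. Summing over $i$ and integrating from $t'$ to $t$, we get
\[
|J|\ge(t-t')\Big(c\sum b_i-C(\Pi+Y+\eta)\Big).
\]
This bounds the rarefactions. The signed strengths of all acoustic fronts in $J$ add up to a difference of two values of $\theta$. So the $+$ shocks exceed the $+$ rarefactions by at most $CA+Y$. This proves \eqref{decay0}.

\emph{Step 3.} Consider a box with $R\ge4h$, and divide $[\tau-R,\tau+R]$ into $16$ equal parts. A $+$ path meeting the box either lies in $[R/2,2R]$ at one of the division times, or starts at a release in $K(\tau)$. By \eqref{decay0}, these paths have weight at most $C(1+\Pi+Y)$.

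If $R\le4h$, a $+$ path meeting the box starts in $\{|t-\tau|\le18h\}$, which is covered by five cones. It starts at a corner, a reflection, or a release. These paths have weight at most $C(\delta+Y+\Pi)$, and the same bound holds for $V_+(t;[0,h])$.

Thus $P\le C(1+\Pi+Y)$. Since $Q\le\eta_0$ is small, this and \eqref{PiY} give $P\le C$ and $Y+\Pi\le C\eta$.
\end{proof}

\begin{lemma}\label{far}
For every $\tau$, $\T(K(\tau))\le C\log(N+2)$. Moreover, $V(t)\le C\eta$ for $t\le a$, and
\begin{equation}\label{late}
V(t)\le C\Big(\frac L{t-b}+\eta\Big)\qquad\text{for } t\ge b+2L.
\end{equation}
\end{lemma}

\begin{proof}
Call a $+$ path \emph{rough} if it starts in $[a,b]\times[0,L]$. We first show that the other $+$ paths have total weight at most $C\eta$.

The weight $\T'$ of all paths starting before $a$ satisfies $\T'\le C(\delta+H+Q(1+\T'))$, by Lemma \ref{stat}. Hence $\T'\le C\eta$.

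Let $\T''$ be the weight of all paths starting after $b$. A $+$ path that starts earlier can cross $z_j$ only before the time $b+2z_j$. A $-$ path that starts earlier and is present after $b-\Delta$ meets $K(b)$. Thus $X_j([b-\Delta,\infty))\le\T''+C(P+Y)$. Adding the corners, reflections, and releases after $b$, we obtain
\[
\T''\le C\big(\delta+H+Y+Q(1+P+Y+\T'')\big).
\]
Hence $\T''\le C\eta$. Finally, a $+$ path starting in $[a,b]\times(L,\infty)$ is released in $K(b)$, so these paths have weight at most $\Pi$.

The part of $K(\tau)$ below the height $L$ is covered by $C\log(N+2)$ boxes. A rough path that reaches the height $L$ does so during $[a,b+2L]$, and this segment is covered by two boxes. This proves the first assertion.

At a time $t\ge b+2L$, the rough paths lie in the interval
\[
[(1-C\eta)(t-b),\ L+(1+C\eta)(t-a)].
\]
Its lower endpoint is at least $(t-b)/2\ge h$. Now \eqref{decay} gives \eqref{late}.
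\end{proof}

\subsection{Production of entropy waves}

\begin{lemma}\label{cubic}
Let $D$ be a cone or the whole region. The sum of $m_j$ over the fronts born in $D$ by rule {\rm(a)} is at most $CA^2\T(D)$.
\end{lemma}

\begin{proof}
Every $+$ path lies in some cone, and it meets each $-$ path at most once. So the sum of $|\alpha\beta|$ over the crossings in $D$ is at most $Y\T(D)$. Lemma \ref{weak}(i) then bounds their contribution.

When a shock meets a rarefaction of its own family, paths of weight $2\min(|\alpha|,|\beta|)$ end. By Lemma \ref{weak}(ii), $m_j$ is at most $CA^2$ times this weight.

It remains to treat the mergers of two shocks. At each node in $D$, form the sum of $\alpha_-^3$ over the outgoing fronts of one family, minus the sum over the incoming fronts. At a merger of shocks this equals $3|\alpha\beta|(|\alpha|+|\beta|)\ge cm_j$. At any other node it is at least $-CA^2$ times the weight ending there. The sum over all nodes telescopes. It is at most the sum of $\alpha_-^3$ over the fronts that leave $D$ or reach the stopping time. This is at most $CA^2\T(D)$, since a path leaves $D$ at most once.
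\end{proof}

\begin{lemma}\label{balance}
We have $\T\le C\,\TV(g')+C_\omega\e$ and $\eta\le Cc_0+C_\omega\delta$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $D$ be one of three sets: the whole region; $D_a=\{z\ge2(t-a)\}$; or $\{t>t_1\}$ with $t_1$ a grid time. Put $V_0=V(t_1+)$ in the last case and $V_0=0$ otherwise. In the first two cases every path meeting $D$ starts in $D$. In all cases, the crossings that cause a release in $D$ lie in $D$. So the strength released in $D$ satisfies $\Pi_D\le CQ\,\T(D)+CQ_0$.

Let $\Theta$ be the total angle of the corners in $D$. By Lemma \ref{strong} and rule (c), the weights of the two families satisfy
\[
\T_-(D)\le V_0+k\T_+(D)+C_\omega\e+\Pi_D,\qquad
\T_+(D)\le V_0+\Theta+\T_-(D)+\Pi_D .
\]
Since $k<1$ and $Q$ is small,
\begin{equation}\label{bal}
\T(D)\le C(V_0+\Theta+Q_0)+C_\omega\e .
\end{equation}
Take $D$ to be the whole region and use $Q_0\le CA^2\T$. This gives the bound on $\T$. By (H3), $A^2\T+Q_0\le C_\omega\delta$.

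Write $\eta(t)$ and $W(t)$ for the quantities counted up to the time $t$. By Lemma \ref{strong},
\begin{equation}\label{feedback}
\eta(t)\le C\omega^2W(t)+C_\omega\delta .
\end{equation}
For a grid time $t_1\ge b$, \eqref{bal} gives
\begin{equation}\label{split}
W\le W(t_1)+CV(t_1+)+C_\omega\delta .
\end{equation}

\emph{Step 2.} Put $\ell=\log(b/a)$. We show that $W\le C\ell+C_\omega\delta$. If the algorithm is stopped before the time $t_1$ chosen below, only the bound on $W(t_1)$ is needed.

Suppose first that $b\le(1+\sigma_*/20)a$. Choose a grid time $t_1$ with $\sigma_*a/4\le t_1-a\le\sigma_*a/2$. Up to the time $t_1$ the leading shock lies in $D_a$. So \eqref{bal} gives $W(t_1)\le C_\omega\delta$, and \eqref{feedback} gives $\eta(t_1)\le C_\omega\delta$. We have $t_1-b\ge\sigma_*a/5\ge4L$. Applying \eqref{late} to the solution stopped at $t_1$, we get $V(t_1+)\le C\ell+C_\omega\delta$. Now use \eqref{split}.

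Otherwise $\ell\ge c$. Choose a grid time $t_1\in[3b,4b]$. The part of the leading shock with $a\le t\le t_1$ is covered by $C(1+\ell)$ boxes. Also $W(a)\le\T'\le C\eta$. Thus $W(t_1)\le C\ell$. By \eqref{late}, $V(t_1+)\le C\le C\ell$, and \eqref{split} applies again.

The bound on $\eta$ now follows from \eqref{feedback} and (H4).
\end{proof}

\subsection{The amplitude}

\begin{lemma}\label{amp}
Behind the leading shock,
\[
|r|+|s|\le C_\omega\e+CA\big(Q+A\log(N+2)\big),
\]
where $C_\omega$ does not depend on $K_0$.
\end{lemma}

\begin{proof}
From a given point, draw a curve backward in $t$ with speed $1$. When it meets a $+$ front, let it follow that front backward on the same side. At the node where the front begins, continue along the outermost incoming $+$ front on that side. If there is none, resume the speed $1$. Inside a fan, $r$ lies between its values on the two sides of the fan. At the vertex of a fan we therefore pass to the side where $|r|$ is larger. Apart from this, the curve crosses no $+$ front.

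The free parts of the curve are faster than the leading shock, and no $+$ front begins on that shock. So the curve ends on $z=0$. It lies in a cone $K$, together with its translates in $t$ by at most $\Delta$.

Along the curve, $r$ changes by $O(A^2|\beta|)$ across a $-$ front $\beta$, and by $[\nu]/2$ across a stationary front. The curve meets each $-$ path and each line $z=z_j$ in at most one point. The $-$ fronts therefore contribute at most $CA^2\T(K)$. For a single step $I$ we have $X_j(I)\le P+Y\le C$. By Lemma \ref{stat}, the stationary fronts contribute at most $CAQ$, apart from those in their first step. These were born in $K$, and they contribute at most $CA^2\T(K)$ by Lemma \ref{cubic}. By Lemma \ref{far}, the total change is at most
\[
E=CA\big(Q+A\log(N+2)\big).
\]
Since $r=s+\vartheta$ on the wedge, $\sup|r|\le\sup|s|+\e+E$.

The same construction for the $-$ family gives a curve that ends on the leading shock, where $s=F(r,U^-)$. Hence $\sup|s|\le k\sup|r|+C_\omega\e+E$. Since $k<1$, the lemma follows.
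\end{proof}

\subsection{Existence}

\begin{theorem}\label{exist}
There is $c_0>0$, and for each $\omega\in(0,\omega_*]$ there is $\delta>0$, such that under {\rm(H1)--(H4)} problem \eqref{euler}--\eqref{BC} has a global regular entropy solution. It has a Lipschitz leading shock attached to the vertex. Ahead of this shock $|U-U_-|\le C_\omega\e$. Behind it,
\[
|\theta|+|p-p_+|\le C_\omega\e,\qquad |U-U_+|\le C_\omega\big(\e+\e^2\,\TV(g')\big).
\]
Moreover, $\TV(U(x,\cdot))\le C\log(N+2)$ for all $x$.
\end{theorem}

\begin{proof}
There is $C_1$, independent of $\omega$, such that a single event turns the bound $|r|+|s|\le A/C_1$ into at most $|r|+|s|\le A$, provided $K_0$ is large. A single event increases $\eta$ by at most $CA$.

Choose the constants in the order $\eta_0$, $c_0$, $K_0$, $\delta$. Note that $A\log(N+2)\le K_0\delta$ by (H3). Lemmas \ref{balance} and \ref{amp} then show that \eqref{ind} implies
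\[
\eta\le\eta_0/2,\qquad |r|+|s|\le A/C_1 .
\]
Together with \eqref{sup}, this shows that the induction hypothesis still holds after the next event. So the approximate solutions are global, and all the estimates hold for all times. In particular, their variation in $z$ is at most $C\log(N+2)$.

Let $n\to\infty$ and $\Delta\to0$, and refine the upstream approximation and the perturbations of the shock speed. By Helly's theorem, a subsequence converges in $L^1_{loc}$ for every $t$. The leading shocks converge locally uniformly.

We check consistency on $[0,T]$. A stationary front violates the Rankine-Hugoniot conditions by $O(|[p]|)$. By Lemma \ref{stat}, these errors total $O(\Delta Q(1+\T))$. A rarefaction front violates them by $O(\alpha^2)$. Its strength is $O(A/n)$, unless it descends from a front emitted by the leading shock in the current step. So these errors, and those due to the perturbed speeds, total $O(T\T/n+\Delta H)$. All errors tend to zero.

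Behind the shock, $S$ is nondecreasing in $t$ for each approximation. The boundary condition passes to the limit as the boundary flux in the first equation of \eqref{lag}. Returning to $(x,y)$ by $y_z=1/(\rho u)$ and $y_t=\tan\theta$ (with the original scale of $z$), we obtain an entropy solution. The pointwise bounds follow from \eqref{ind}, \eqref{sup}, and Lemma \ref{balance}.

Finally, Lemmas \ref{stat}, \ref{local}, and \ref{far} give $\|U(x,\cdot)\|_J\le C(|J|/h+\eta_0)$, together with bounds on the whole line. Taking $\eta_0$ small compared with $\delta_*$, we have
\begin{equation}\label{reg}
\|U(x,\cdot)\|_J\le\delta_*\quad\text{if } |J|\le ch,\ \text{ or } x\le a,\ \text{ or } x\ge b+CL .
\end{equation}
In particular, $U$ is regular.
\end{proof}

\section{$L^1$ Stability and Uniqueness}

We first identify entropy solutions locally with trajectories of $\SG$. The argument is that of Bressan-De Lellis \cite{BD}, adapted to the wedge and the leading shock.

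For $w$ defined on $J$, let $\hat w$ be its extension by $U_+$ below $J$ and by $U_-$ above $J$. When applying $\SG$ to $\hat w$, we continue the wedge as a straight line beyond the range of $x$ considered. If $J$ does not touch the wedge, we use a distant straight wall instead.

\begin{lemma}\label{ident}
Let $U$ be an entropy solution whose variation in $y$ is locally bounded, uniformly for $x_0\le x\le x_0+\tau_0$. Suppose that $\|U(x_0+\tau,\cdot)\|_{J(\tau)}\le2\delta_*$ for $0\le\tau\le\tau_0$, and that
\[
\|g'\|_\infty+\TV(g';(x_0,x_0+\tau_0))\le2\delta_*.
\]
Then $U(x_0+\tau,\cdot)=\SG_{x_0,x_0+\tau}\hat U(x_0,\cdot)$ on $J(\tau)$.
\end{lemma}

\begin{proof}
We may assume that $J$ is bounded. The solution is Lipschitz in $x$ with values in $L^1_{loc}$, and it belongs to $BV_{loc}$. By (S1) and the standard error formula \cite[Theorem 2.9]{B}, it suffices to prove that, for a.e.\ $x$,
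\begin{equation}\label{rate}
\|U(x+\tau,\cdot)-\SG_{x,x+\tau}\hat U(x,\cdot)\|_{L^1(J(x+\tau-x_0))}=o(\tau).
\end{equation}
By the structure theorem for $BV$ functions and Lusin's theorem, a.e.\ $x$ has the following properties:
\begin{itemize}
\item each interior point of the vertical line is a point of approximate continuity or of approximate jump of $U$;
\item at $(x,g(x))$, $g'$ is continuous, and the trace of $U$ exists and satisfies \eqref{BC};
\item the map $x'\mapsto|\partial_yU(x',\cdot)|$ is approximately continuous at $x$, for the weak-$*$ topology of measures.
\end{itemize}
Fix such an $x$ and $\e'>0$. Divide $J(x-x_0)$ by finitely many points $y_i$, including its endpoints and the leading shock. We choose them so that the variation $v_i$ of $U(x,\cdot)$ on each open subinterval $I_i$ is less than $\e'$.

At $y_i$ the rescalings of $U$ converge to a constant, or to one discontinuity satisfying the Rankine-Hugoniot and entropy conditions. By the Lipschitz continuity in $x$, this convergence holds on each vertical line, and the limiting states are $U(x,y_i\pm)$. So the limit is the Riemann solution (see \cite[Lemma 2.1]{CL}). At the wedge it is the constant lateral Riemann solution. By (S2), the intervals $|y-y_i|\le\hat\lambda\tau$ contribute $o(\tau)$ to \eqref{rate}.

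The same convergence shows that these intervals carry at least the jump of $U(x,\cdot)$ at $y_i$, up to $o(1)$. Let $I_i(\tau)$ be what remains of $I_i$. The third property now implies
\[
\TV(U(x+\tau,\cdot);I_i(\tau))\le v_i+o(1)
\]
for $\tau$ in a set of density one at $0$. For $\SG_{x,x+\tau}\hat U(x,\cdot)$, the bound $Cv_i$ holds by (S3). In both cases the solution stays within $Cv_i+o(1)$ of a fixed value of $U(x,\cdot)$ on $I_i$.

Write \eqref{euler} as $\mathbf w_x+\mathbf f(\mathbf w)_y=0$, and let $\mathbf A$ be the value of $D\mathbf f$ at that fixed state. Then
\[
\mathbf w_x+\mathbf A\mathbf w_y=-(\mathbf f(\mathbf w)-\mathbf A\mathbf w)_y .
\]
For these $\tau$, the right side has mass at most $Cv_i^2+o(1)$ on $I_i(\tau)$, and its mass is bounded for all $\tau$. By Duhamel's formula, both solutions differ from the solution of the homogeneous linear problem by at most $C\tau v_i^2+o(\tau)$ in $L^1(I_i(\tau))$. Since $\sum v_i^2\le C\e'$ and $\e'$ is arbitrary, \eqref{rate} follows.
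\end{proof}

\begin{theorem}\label{stab}
{\rm(i)} If $g'\in BV$ and $\|g'\|_\infty\le\delta_*/4$, there is at most one regular entropy solution on any range $0\le x\le X$. In particular, the solution in Theorem \ref{exist} is unique.

{\rm(ii)} Let {\rm(H1)--(H4)} hold for one wedge and two incoming flows, and let $U$ and $\tilde U$ be the solutions. Then, for all $x\ge0$,
\[
\|U(x,\cdot)-\tilde U(x,\cdot)\|_{L^1}\le C^N\,\|U(0,\cdot)-\tilde U(0,\cdot)\|_{L^1}.
\]
\end{theorem}

\begin{proof}
(i) The jumps of $g'$ are at most $\delta_*/2$, so $g'$ has variation at most $\delta_*$ on all sufficiently short intervals. Cover each vertical line by overlapping short intervals. By Lemma \ref{ident}, two regular solutions that agree at $x_0$ agree for a further distance. This distance is uniform for $x_0\le X$.

(ii) By \eqref{reg}, Lemma \ref{ident} applies with $J$ the whole half-line, both on $[0,a]$ and on $[b+CL,\infty)$. By (S1), each of these ranges multiplies the $L^1$ distance by at most $C$. Divide $[a,b+CL]$ into $CN$ steps of length a small multiple of $h$. In each step, cover the half-line by intervals of length $ch$ with bounded overlap, such that the shrunken intervals still cover it. Lemma \ref{ident} and (S1) give a factor $C$ for each step.
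\end{proof}

\section{Sharpness of the Conditions}

In this section $\overline U\equiv U_-$, and the constants may depend on $\omega$.

\subsection{The cubic threshold}

\begin{theorem}\label{sharp}
There is $C_2$ with the following property. For all $0<a<b$ and all small $\e$, there is a polygonal wedge with slopes $0$ and $\e$ that admits no global regular solution. It has at most one corner in each of $N\le C_2\e^{-3}$ equal subintervals of $[a,b]$, and no corner elsewhere.
\end{theorem}

These wedges satisfy (H1) and (H2), and (H4) if $b/a$ is close to $1$. They also satisfy $\e\log(N+2)\to0$ and $\e^2\TV(g')\le C_2$. So the power $\e^2$ in (H3) cannot be raised.

\begin{proof}
We add the corners one at a time, alternating the two slopes. If one of the resulting wedges has no regular solution, we are done. Otherwise, choose the next corner $x_i$ inside the $i$th subinterval so that the current solution satisfies \eqref{BC} at $(x_i,g(x_i)+)$. Almost every point has this property. By Theorem \ref{stab}(i), adding the corner does not change the solution for $x\le x_i$.

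Since $S_t\ge0$ in Lagrangian coordinates, $S_w(t)=S(t,0+)$ is nondecreasing. Consider a corner where the slope increases. By Lemma \ref{ident} and (S2), the rescaled solutions converge to the lateral Riemann solution, which is a shock with deflection $\arctan\e$. In a sector along the wedge its entropy is at least $S_w(x_i)+c\e^3$. Averaging the inequality $S(t,z)\ge S(t',z)$, for $t'<t$, over small parts of this sector gives
\[
S_w(t)\ge S_w(x_i)+c\e^3\qquad\text{for } t>x_i .
\]
After $N$ corners, $S_w$ has increased by at least $cN\e^3/2$. Regular solutions have uniformly bounded entropy. So the construction must stop before $N$ reaches a suitable multiple of $\e^{-3}$.
\end{proof}

\subsection{Reflection from entropy layers}
The leading shock records the oscillations of the wedge as entropy layers. Later oscillations can be timed so that their reflections from these layers add up. This is a form, spread over many scales, of the resonance between sound and entropy waves studied by Majda-Rosales \cite{MR}.

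\begin{theorem}\label{focus}
Assume that $M(U_+)\ne\sqrt2$. Let $p_*>0$ be such that $M(p,Z_+)$ lies in $(1,\infty)\setminus\{\sqrt2\}$ for all $p$ between $p_+$ and $p_*$, endpoints included. For all small $\e$, there is a smooth wedge with
\[
\|g'\|_\infty\le C\e,\qquad \TV(g')\le C/\e,
\]
and an entropy solution on a range $0\le x\le x_*$, classical behind the leading shock, such that
\[
p(x_*,g(x_*))=p_*+O(\e).
\]
Here $C$ may depend on $p_*$. For suitable $p_*$, these wedges admit no global regular solution.
\end{theorem}

For these wedges $\e^2\TV(g')\to0$. For $q>2$ the $q$-variation of $g'$ also tends to zero, because every partition satisfies
\[
\sum|g'(x_{i+1})-g'(x_i)|^q\le(2\|g'\|_\infty)^{q-1}\TV(g')\le C\e^{q-2}.
\]
If $M(U_+)<\sqrt2$, the flow can be driven arbitrarily close to the sonic state. If $M(U_+)>\sqrt2$, it can be driven arbitrarily close to vacuum.

\begin{proof}
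In a smooth flow $B$ is constant and $S=S(z)$. The pair $w=(\theta,p)$ solves
\[
w_z+\mathbb A(w,S(z))\,w_t=0,
\]
where $\mathbb A$ has eigenvalues $1/\mu_\pm$ and left eigenvectors $l_\pm=(1,\pm\nu_p)$. We solve this system in the direction of decreasing $z$, and then read off the wedge from $\theta(t,0)$.

\emph{Step 1: The data.} Fix a small $z_1>0$. Put $\xi=\log(z_1/z)$, $z_0=z_1e^{-\Sigma}$, and $\hat z=z+z_0$, where $\Sigma$ is chosen below. Let $\psi(\xi)$ be a cutoff supported in $[0,\Sigma]$ and equal to $1$ on $[1,\Sigma-1]$, with derivatives bounded independently of $\Sigma$. Set $\varphi=\psi\cos\xi$ and $\tilde\varphi=\pm\psi\sin\xi$.

Behind the leading shock, prescribe the state on the polar of $U_-$ with $\theta=\e\varphi$. This determines the shock $t=T_1(z)$, with $T_1(0)=0$. It also determines
\[
S(z)=S_++\e S'\varphi+O(\e^2),\qquad S'>0 .
\]
Next prescribe a $-$ characteristic $t=T_2(z)$, $0\le z\le1$, with $T_2(1)=T_1(1)$. On it we take
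\[
\theta=\e\tilde\varphi,\qquad d\theta=\nu_p(p,S(z))\,dp,\qquad T_2'=1/\mu_-,
\]
with $p=p_+$ for $z\ge z_1$. Along this curve $\nu_0=\nu(p,S_+)$ satisfies
\[
\frac{d\nu_0}{d\xi}=\e\frac{d\tilde\varphi}{d\xi}-\e^2S'\,\frac{\nu_{pS}}{\nu_p}\,\varphi\,\frac{d\tilde\varphi}{d\xi}+O(\e^3).
\]
Over a period on which $\psi=1$, $\nu_0$ therefore changes by $\mp\pi\e^2S'\nu_{pS}/\nu_p+O(\e^3)$.

Now $\nu_p=\sqrt{M^2-1}/(\gamma pM^2)$, and $M$ decreases with $S$ at fixed $p$ and $B$. So $\nu_{pS}$ vanishes only at $M=\sqrt2$. We can thus choose the sign, and $\Sigma\le C\e^{-2}$, so that $p$ stays within $O(\e)$ of the interval between $p_+$ and $p_*$, and equals $p_*+O(\e)$ at $z=0$. The $i$th $z$-derivatives of all the data are $O(\e\hat z^{-i})$. Put $x_*=T_2(0)$.

\emph{Step 2: The region $T_1\le t\le T_2$.} As $z$ decreases, both families enter this region through the shock, and the $+$ family enters through $t=T_2$. Also $w$ is constant for $z\ge z_1$. By the classical theory \cite{LY}, a smooth solution exists as long as the states stay in a compact supersonic set and $w_t$ is bounded. Let
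\[
d(t,z)=\hat z+\min\big(t-T_1(z),\,T_2(z)-t\big).
\]
Suppose that $(t',z')$ is reached from $(t,z)$ by increasing $z$ along a characteristic or along a line $t=\mathrm{const}$. Then $d(t,z)\le d(t',z')+C(z'-z)$ and $d(t',z')\ge\hat z'$. Hence
\begin{equation}\label{dd}
d(t',z')\ge c\,d(t,z).
\end{equation}
Differentiating the system in $t$ gives, along the $\pm$ characteristics,
\begin{equation}\label{ric}
\begin{aligned}
\Big|\frac d{dz}(l_\pm\cdot w_t)\Big|&\le C\Big(\frac\e{\hat z}+|w_t|\Big)|w_t|,\\
\Big|\frac d{dz}(l_\pm\cdot w_{tt})\Big|&\le C\Big(\frac\e{\hat z}+|w_t|\Big)|w_{tt}|+C|w_t|^3 .
\end{aligned}
\end{equation}
We claim that
\begin{equation}\label{weighted}
|w_t|\le C\e\,\hat z^{-1/2}d^{-1/2},\qquad |w_{tt}|\le C\e\,\hat z^{-1/2}d^{-3/2}.
\end{equation}
The data give $w_t=O(\e/\hat z)$ on the shock, and $l_+\cdot w_t=O(\e/\hat z)$ on $t=T_2$. Assume the first bound with a constant $K_1$. By \eqref{dd} and \eqref{ric}, it then holds with the constant $C+CK_1^2\e$, because $\int_z^\infty\hat z'^{-3/2}dz'=2\hat z^{-1/2}$. For large $K_1$ and small $\e$, continuity proves the first bound.

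During this argument the states stay in a compact supersonic set. Indeed, the line $t=\mathrm{const}$ reaches the boundary of the region within a distance $Cd$. Along it,
\[
\int|w_z|\,dz\le C\int|w_t|\,dz\le C\e .
\]
So $w$ is within $C\e$ of a boundary value. In particular, $|\theta|\le C\e$.

On the shock, $w_{tt}=O(\e\hat z^{-2})$. On $t=T_2$, compare the tangential derivative of $l_+\cdot w_t$ with its derivative along the $+$ characteristic. This gives $l_+\cdot w_{tt}=O(\e\hat z^{-2})$. The second bound in \eqref{weighted} now follows from \eqref{ric} in the same way.

Finally, $|w_{tz}|\le C(|w_{tt}|+|w_t|^2)$. Integrate along $t=\mathrm{const}$, using Gronwall's inequality and $\int|w_t|\,dz\le C\e$. This yields $|w_t|\le C\e/d$. Define $g'(t)=\tan\theta(t,0)$. Then
\[
\TV(g';[0,x_*])\le C\e\int_0^{x_*}\frac{dt}{d(t,0)}\le C\e\log(1/z_0)\le C/\e .
\]
Extend $g'$ smoothly beyond $x_*$, at a cost $O(\e)$ in amplitude and variation.

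\emph{Step 3: The region $T_2\le t\le x_*$.} Here we solve forward in $t$, with the data on $t=T_2$. The state is $U_+$ above the $+$ characteristic from $(T_2(z_1),z_1)$. For $t\le x_*$ this characteristic stays in $z\le Cz_1<1$. So the leading shock is straight for $z\ge1$.

Since $x_*-T_2(z)\le Cz$, a $+$ characteristic through $(t,z)$ leaves $t=T_2$ at a height at least $cz$. A $-$ characteristic comes from larger values of $z$. The first inequality in \eqref{ric} and continuity therefore give $|w_t|\le C\e/\hat z$. Integrating in $t$ gives $|w(t,z)-w(T_2(z),z)|\le C\e$. Thus the classical solution exists up to $t=x_*$.

\emph{Step 4.} Suppose that a regular solution exists. If it agrees with the classical one at some $x_0<x_*$, then by continuity both satisfy the hypotheses of Lemma \ref{ident} on short intervals for slightly larger $x$. So they agree up to $x_*$. Since $\delta_*$ is small, we may choose $p_*$ with $|p_*-p_+|>2\delta_*$ and $|p_*-p_-|>2\delta_*$. This contradicts regularity.
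\end{proof}

\begin{remark}
The wedges in Theorem \ref{focus} oscillate on about $\e^{-2}$ dyadic scales, both near the vertex and near $x_*$. They show that {\rm(H4)} and the logarithmic term in {\rm(H3)} cannot both be omitted. We do not know whether either one can be omitted alone. We also do not know the optimal dependence on $N$ of the constant in Theorem \ref{stab}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{ABCD} D. Amadori, P. Baiti, A. Corli, and E. Dal Santo, Global weak solutions for a model of two-phase flow with a single interface, J. Evol. Equ. 15 (2015), 699--726.
\bibitem{B} A. Bressan, Hyperbolic Systems of Conservation Laws: The One-Dimensional Cauchy Problem, Oxford University Press, 2000.
\bibitem{BD} A. Bressan and C. De Lellis, A remark on the uniqueness of solutions to hyperbolic conservation laws, Arch. Ration. Mech. Anal. 247 (2023); arXiv:2305.17203.
\bibitem{BLY} A. Bressan, T.-P. Liu, and T. Yang, $L^1$ stability estimates for $n\times n$ conservation laws, Arch. Ration. Mech. Anal. 149 (1999), 1--22.
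\bibitem{CKXZ} G.-Q. Chen, J. Kuang, W. Xiang, and Y. Zhang, Hypersonic similarity for steady compressible full Euler flows over two-dimensional Lipschitz wedges, arXiv:2304.12925.
\bibitem{CL} G.-Q. Chen and T.-H. Li, Well-posedness for two-dimensional steady supersonic Euler flows past a Lipschitz wedge, J. Differential Equations 244 (2008), 1521--1550; arXiv:math/0610309.
\bibitem{CPZ} G.-Q. Chen, Y. Pu, and Y. Zhang, On inverse problems for two-dimensional steady supersonic Euler flows past curved wedges, arXiv:2409.18241.
\bibitem{CZZ} G.-Q. Chen, Y. Zhang, and D. Zhu, Existence and stability of supersonic Euler flows past Lipschitz wedges, Arch. Ration. Mech. Anal. 181 (2006), 261--310.
\bibitem{CF} R. Courant and K. O. Friedrichs, Supersonic Flow and Shock Waves, Interscience, New York, 1948.
\bibitem{G} J. Glimm, Solutions in the large for nonlinear hyperbolic systems of equations, Comm. Pure Appl. Math. 18 (1965), 697--715.
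\bibitem{GL} J. Glimm and P. D. Lax, Decay of solutions of systems of nonlinear hyperbolic conservation laws, Mem. Amer. Math. Soc. 101 (1970).
\bibitem{HQ} D. Hu and A. Qu, Hypersonic flow onto a large curved wedge and the dissipation of shock wave, arXiv:2409.10059.
\bibitem{LT} M. Lewicka and K. Trivisa, On the $L^1$ well posedness of systems of conservation laws near solutions containing two large shocks, J. Differential Equations 179 (2002), 133--177.
\bibitem{LY} T.-T. Li and W.-C. Yu, Boundary Value Problems for Quasilinear Hyperbolic Systems, Duke University Mathematics Series V, 1985.
\bibitem{MR} A. Majda and R. Rosales, Resonantly interacting weakly nonlinear hyperbolic waves I, Stud. Appl. Math. 71 (1984), 149--179.
\bibitem{TY} B. Temple and R. Young, The large time stability of sound waves, Comm. Math. Phys. 179 (1996), 417--466.
\bibitem{W} D. H. Wagner, Equivalence of the Euler and Lagrangian equations of gas dynamics for weak solutions, J. Differential Equations 68 (1987), 118--136.
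\end{thebibliography}

\end{document}
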